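# The Communication Cost of Converting Bipartite Pure States, to Within Nine Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much communication two parties need to turn one shared pure state into another. The answer is a condition on the quantile functions of smoothed Schmidt spectra. For protocols that discard no entanglement, the condition is necessary for interactive conversion with $Q$ qubits and $C$ classical bits, and sufficient for one-way conversion with $Q+9$ qubits and $C$ bits. This holds in every dimension and at every fidelity, including exact conversion. We extend the result to protocols that may discard entanglement, and we find the exact limiting fidelity for $n$ copies when the communication is of order $\sqrt n$. In particular, entanglement dilution with infidelity $\epsilon$ costs $2\sqrt{nV}\,\Phi^{-1}(1-\epsilon/2)+o(\sqrt n)$ bits, where $V$ is the varentropy of the target.

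## I. Introduction

Converting one entangled state into another is a basic task of quantum information theory. For bipartite pure states it is well understood when classical communication is free. The asymptotic rate is a ratio of entropies [2], and exact conversion is governed by majorization [3]. The optimal fidelity [4] and the second-order rate [5] are also known.

Much less is known when communication is counted. Lo and Popescu [6] showed that $O(\sqrt n)$ bits suffice to dilute maximally entangled pairs into $n$ copies of a state. Harrow and Lo [7] and Hayden and Winter [8] proved that this order is necessary, but the constants in these bounds do not match. Fortescue and Lo [9] gave lower bounds for partially entangled sources. Recent work treats zero communication [12] and the effect of catalysts on exact protocols [13].

For two arbitrary states, Daftuar and Hayden [10] characterized exact conversion through the Schubert calculus, from which concrete bounds are hard to extract. To our knowledge, the best computable bounds are those of Coudron and Harrow [11]. They use an $\ell_\infty$ transport distance between the Schmidt spectra. Their upper and lower bounds differ by a multiplicative constant and refer to different fidelities.

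Our approach comes from a classical problem. Altuğ and Wagner [1] decide whether one source can simulate another by laying the sorted probabilities of both along the unit interval. They compare the two information spectra quantile by quantile, without normalization, and build the simulator from the overlaps of the intervals. We show that a two-sided version of this comparison measures communication. Because exact conversion leaves no room for rounding errors, we smooth the spectra and apply the interval construction to groups of atoms.

The contributions are the following.

- For protocols that discard no entanglement, we determine the trade-off among qubits, classical bits and fidelity to within nine qubits, for every pair of states. Interaction therefore saves at most nine qubits.
- We extend the characterization to protocols that may discard entanglement.
- We find the exact second-order communication cost for many copies. This gives the constant left open in [6]–[8].

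The necessary conditions are Schmidt-rank inequalities of a familiar kind (cf. [8], [10], [14]). The main new fact is that they are nearly sufficient, which rests on a classical statement about sparse couplings (Proposition 3.4).

Several ingredients have precedents. Couplings of Schmidt coefficients are used in [11], and tripartite states of the form used in Lemma 3.2 appear in work on marginal problems [17]. The smoothed spectrum occurs in the theory of embezzlement [15]. Majorization with a dilated index appears in the study of symmetric operator spaces [16].

Section II gives the definitions, results and examples. Section III treats protocols that discard nothing, Section IV treats general protocols, and Section V concludes.

## II. Notation, Definitions and Statement of the Results, Examples

### A. Notation

Logarithms are base 2. Probability vectors are finitely supported, sorted in nonincreasing order and padded with zeros. The product $p\otimes q$ is sorted as well. We write $u_N$ for the uniform vector on $N$ points and $L_p(k)=\sum_{i\le k}p_i$.

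The *spectrum* of $p$ is the law of $\log(1/p_I)$ with $I\sim p$. Its mean and variance are $H(p)$ and $V(p)$. The Bhattacharyya coefficient is $B(p,q)=\sum_i\sqrt{p_iq_i}$, and we use the same symbol for the laws of random variables. The standard normal distribution function is $\Phi$.

The source state is $\psi=\sum_i\sqrt{p_i}\,|i\rangle|i\rangle$ and the target is $\phi=\sum_j\sqrt{q_j}\,|j\rangle|j\rangle$. We call $p$ and $q$ their Schmidt vectors.

### B. Definitions and Statement of the Results

**Definition 2.1.** In a *$(Q,C)$-protocol*, Alice and Bob apply local isometries, send qubits and announce outcomes of one-qubit measurements, in any order. Each step may depend on the bits announced so far. In every run, at most $Q$ qubits are sent and at most $C$ bits are announced. Each party ends with an output register and a residual register.

Private measurements can be absorbed into the isometries. The transcript $m$ acts as an operator $K_m$, and there are at most $2^C$ transcripts. Sending a qubit is a sum of two product operators, so

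$$\sum_mK_m^\dagger K_m=I,\qquad\text{each }K_m\text{ is a sum of at most }2^Q\text{ product operators.}\tag{1}$$

The *fidelity* and the *clean fidelity* of the protocol are given by

$$F^2=\sum_m\|(\langle\phi|\otimes I)K_m\psi\|^2,\qquad F_{\rm cl}^2=\sum_m|\langle\phi\otimes0\otimes0|K_m\psi\rangle|^2 .$$

In the first, the residual registers are discarded. In the second, they must be returned to a fixed product state. Shared randomness improves neither. We write $F(Q,C)$ and $F_{\rm cl}(Q,C)$ for the suprema over protocols.

**Definition 2.2.** Following [1], let $c^p(\delta)=\log(1/p_i)$ for $\delta\in[L_p(i-1),L_p(i))$. For $\delta\in(0,1)$, define the *smoothed* function $\tilde c^{\,p}(\delta)$ by

$$\sum_i\big(p_i-2^{-\tilde c^{\,p}(\delta)}\big)^+=\delta .$$

Thus $c^p$ is the quantile function of $\log(1/p_I)$, and $\tilde c^{\,p}$ is that of $\log(1/(p_I\Omega))$, where $\Omega$ is independent of $I$ and uniform on $[0,1]$.

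**Definition 2.3.** A vector $t$ lies in the *$(Q,C)$-window* of $p$ if

$$-Q\le\tilde c^{\,p}(\delta)-\tilde c^{\,t}(\delta)\le Q+C\qquad\text{for all }\delta\in(0,1).\tag{2}$$

Let $f(p,q;Q,C)$ be the maximum of $B(q,t)$ over this window.

By Lemma 3.1 the window is a polytope, so $f$ is the value of a convex program. Our results are as follows.

**Theorem 1 (clean conversion).** For all $\psi,\phi$ and all integers $Q,C\ge0$,

$$F_{\rm cl}(Q,C)\le f(p,q;Q,C)\le F_{\rm cl}(Q+9,C).$$

The second inequality is achieved with communication from Alice to Bob only.

In particular, exact clean conversion with $(Q,C)$ requires (2) for $t=q$, and (2) guarantees it with $(Q+9,C)$. With $D=\sup_\delta|\tilde c^{\,p}(\delta)-\tilde c^{\,q}(\delta)|$, the least number of qubits lies between $D$ and $\lceil D\rceil+9$. If only classical messages are allowed, the nine qubits can be teleported with nine extra ebits and eighteen extra bits. For $Q=0$ and $C=\infty$, condition (2) is Nielsen's majorization criterion.

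**Theorem 2 (conversion with discarding).** Let $f^*(Q,C)=\sup_rf(p,q\otimes r;Q,C)$, where $r$ ranges over probability vectors. For every integer $\kappa\ge0$,

$$f^*(Q,C)\le F(Q+9,C),\qquad F(Q,C)\le f^*(Q+\kappa+1,C)+2^{-\kappa/2}.$$

Moreover, $F(Q,0)\le f^*(Q,0)$.

**Theorem 3 (many copies).** Let $V(q)>0$. Let $F_n$ be the optimal fidelity of a $(Q_n,C_n)$-protocol that converts $\psi^{\otimes n}$ and $E_n$ ebits into $\phi^{\otimes m_n}$. Suppose that

$$\frac{m_n}n\to\rho\in(0,\infty),\quad\frac{Q_n}{\sqrt n}\to u,\quad\frac{C_n}{\sqrt n}\to v,\quad e_n:=\frac{nH(p)+E_n-m_nH(q)}{\sqrt n}\to e\in(-\infty,\infty],$$

with $0<2u+v<\infty$. Put $\sigma_1^2=V(p)$ and $\sigma_2^2=\rho V(q)$, and let $X\sim N(0,\sigma_1^2)$ and $Y\sim N(0,\sigma_2^2)$. Then

$$\lim_{n\to\infty}F_n=\mathcal F:=\sup_{G,Z}B(Y+G,Z).\tag{3}$$

Here $G\ge-e$ is a real random variable independent of $Y$, and $Z$ is any random variable that can be coupled with $X$ so that $-u\le X-Z\le u+v$.

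The condition on $Z$ is equivalent to the same inequalities between the quantile functions of $X$ and $Z$.

**Remark 2.1.** For comparison, let $d_\infty=\sup_\delta|c^p(\delta)-c^q(\delta)|$. Coudron and Harrow [11, Theorems 3 and 4] prove that $4\lceil d_\infty\rceil+8$ qubits suffice, and that

$$F_{\rm cl}(Q,0)\le1-\epsilon^2/4+24\cdot2^{-(d^\epsilon_\infty-3Q)/2},$$

where $d_\infty^\epsilon$ is a version of $d_\infty$ that allows the quantile to move by $\epsilon$. We return to these bounds in Section III-C.

### C. Examples

**Example 1 (smoothing is needed).** Let $p$ have one atom $1/2$ and $2^N$ atoms $2^{-N-1}$. Obtain $q$ by cutting one more atom $2^{-N-1}$ off the first atom. For $N\ge2$ we have $d_\infty=N$. Yet one qubit converts $\psi$ into $\phi$ exactly, by Lemma 3.2 applied to this splitting. So the unsmoothed functions do not determine the exact cost.

**Example 2 (some additive loss is needed).** Let $d\ge3$, $p=u_d$, $q_1=2/d$ and $q_2=\dots=q_d=(d-2)/(d(d-1))$. By Lemma 3.1, $q$ lies in the $(0,1)$-window of $p$.

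Suppose that a $(0,C)$-protocol converts exactly and cleanly. Write $K_m=A_m\otimes B_m$, and let $w_m$ be the probability of $m$. By (1), the matrices $M_m=A_m^\dagger A_m(B_m^\dagger B_m)^T$ sum to $I$. Each is either zero or a product of two positive definite matrices, with eigenvalues $dw_mq_i$. Hence $M_m-dw_mq_2I$ has rank at most one. Summing over $m$ shows that $(1-dq_2)I$ has rank at most $2^C$, so $C\ge\log d$.

Thus the nine qubits in Theorem 1 cannot be replaced by any constant number of classical bits.

**Example 3 (dilution).** Let $\psi$ be a product state, $m_n=n$ and $\sigma^2=V(q)$. Then $X=0$, so $Z$ is any variable with values in $[-u-v,u]$. By the Cauchy–Schwarz inequality, the largest value of $B(Y+G,Z)^2$ is $\Pr\{Y+G\in[-u-v,u]\}$. A constant $G$ maximizes this, which gives

$$\mathcal F^2=\Phi\Big(\frac s\sigma\Big)-\Phi\Big(\frac{s-2u-v}\sigma\Big),\qquad s=\min\Big\{e+u,\ u+\frac v2\Big\}.$$

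This is the complete second-order trade-off among ebits, qubits, bits and error. With no qubits and enough ebits, the least number of bits that achieves $1-F^2\le\epsilon\in(0,1)$ is

$$2\sqrt{nV(q)}\;\Phi^{-1}(1-\epsilon/2)+o(\sqrt n).$$

For $q=(0.8,0.2)$ and $\epsilon=0.01$, this is about $4.12\sqrt n$.

**Example 4 (two partially entangled states).** Let $e=\infty$, as happens when ebits are free or the conversion rate is below the entropy ratio. Shifting $G$ and $Z$ turns the constraint into $|X-Z|\le w$, where $w=u+v/2$.

*Case $\sigma_1\ge\sigma_2$.* Take $G\sim N(0,\sigma_1^2-\sigma_2^2)$ and $Z=X$. Then $\mathcal F=1$ for every $w>0$, so $o(\sqrt n)$ communication suffices for vanishing error.

*Case $0<\sigma_1<\sigma_2$.* Let $g_1,g_2$ be the densities of $X,Y$, and put

$$\theta=\max_{y>0}\frac{\Phi((y-w)/\sigma_1)-1/2}{\Phi(y/\sigma_2)-1/2}.$$

The ratio is negative near $0$ and tends to $1$ from above, so it has a maximizer $y_0$. Define the probability density $h(y)=\theta g_2(y)$ for $|y|\le y_0$ and $h(y)=g_1(|y|-w)$ otherwise. We claim that

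$$\mathcal F=\int\sqrt{h\,g_2}.$$

Let $Z^*$ have density $h$. For $y\ge0$,

$$\Phi((y-w)/\sigma_1)\le\Pr\{Z^*\le y\}\le\Phi(y/\sigma_1).$$

For $y\ge y_0$ the first inequality is an equality. For $y<y_0$ it is the definition of $\theta$, and the second inequality holds because $(\Phi(y/\sigma_1)-1/2)/(\Phi(y/\sigma_2)-1/2)$ is decreasing. By symmetry $Z^*$ is admissible, and $G=0$ attains the claimed value.

For the upper bound, the log-concave function $g_1(y-w)/g_2(y)$ equals $\theta$ at $y_0$ and has nonpositive derivative there, by maximality. Hence $k=\sqrt{h/g_2}$ is even, constant on $[-y_0,y_0]$ and nonincreasing in $|y|$. For any admissible $G$ and $Z$,

$$2B(Y+G,Z)\le\mathrm E\,k(Y+G)+\mathrm E\frac1{k(Z)}\le\mathrm E\,k(Y)+\mathrm E\frac1{k(|X|+w)}=2\int\sqrt{h\,g_2}.$$

The second step uses $|Z|\le|X|+w$ and the fact that a symmetric interval has its largest Gaussian measure when centered. The last step holds because $|X|+w$ and $|Z^*|$ have the same law above $y_0$.

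## III. Clean Conversion

We first put the window in linear form.

**Lemma 3.1.** The vector $t$ lies in the $(Q,C)$-window of $p$ if and only if, for all integers $k\ge0$,

$$L_p(k)\le L_t(2^Qk),\qquad L_t(k)\le L_p(2^{Q+C}k).\tag{4}$$

*Proof.* Let $R_p(\lambda)=\sum_i(p_i-\lambda)^+$. Then

$$R_p(\lambda)=\max_k\{L_p(k)-k\lambda\},\qquad L_p(k)=\min_{\lambda\ge0}\{R_p(\lambda)+k\lambda\}.$$

So, for a positive integer $b$, we have $L_p(k)\le L_t(bk)$ for all $k$ if and only if $R_p(b\lambda)\le R_t(\lambda)$ for all $\lambda\ge0$. Since $\tilde c^{\,p}$ inverts $x\mapsto R_p(2^{-x})$, the latter says $\tilde c^{\,t}\le\tilde c^{\,p}+\log b$. Apply this once as written and once with $p$ and $t$ exchanged. ∎

### A. Sufficient Condition

A coupling of $p$ and $q$ is a nonnegative matrix with row sums $p_i$ and column sums $q_j$. Call it *$(b,a)$-sparse* if each row has at most $b$ nonzero entries and each column has at most $a$.

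**Lemma 3.2.** If $p$ and $q$ have a $(2^Q,2^{Q+C})$-sparse coupling $\omega$, then a one-way $(Q,C)$-protocol converts $\psi$ into $\phi$ exactly and cleanly.

*Proof.* Split each column $j$ into $2^C$ subcolumns $(j,l)$, each with at most $2^Q$ nonzero entries. Let $\hat q_{jl}$ be their masses. The nonzero entries are the edges of a bipartite graph between rows and subcolumns, with maximum degree at most $2^Q$.

By König's edge-coloring theorem [19], the edges can be colored with $2^Q$ colors so that edges with a common endpoint get different colors. For an edge $\varepsilon$, write $i_\varepsilon$, $(j_\varepsilon,l_\varepsilon)$ and $\chi_\varepsilon$ for its row, subcolumn and color. Alice applies

$$|i\rangle\mapsto\sum_{\varepsilon:\,i_\varepsilon=i}\sqrt{\omega_\varepsilon/p_i}\;|j_\varepsilon,l_\varepsilon\rangle|\chi_\varepsilon\rangle .$$

This is an isometry, because a subcolumn and a color determine an edge. She sends the color register, which has $Q$ qubits. The state is now

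$$\sum_\varepsilon\sqrt{\omega_\varepsilon}\;|j_\varepsilon,l_\varepsilon\rangle_A\,|i_\varepsilon,\chi_\varepsilon\rangle_B .$$

A row and a color also determine an edge, so Bob's vectors attached to different subcolumns are orthogonal. A local isometry of Bob therefore produces $\sum_{j,l}\sqrt{\hat q_{jl}}\,|j,l\rangle|j,l\rangle$.

Alice measures $l$ in the Fourier basis, announces the $C$ bits of the outcome, and resets that register. Bob removes the resulting phases. Controlled on $j$, he then rotates $\sum_l\sqrt{\hat q_{jl}/q_j}\,|l\rangle$ to $|0\rangle$. What remains is $\phi$. ∎

The *interval coupling* of two lists with equal sum lays both lists along the same interval and records the lengths of the overlaps. Two intervals *meet* if their overlap has positive length. Applied to the atoms themselves, as in [1], this already gives a useful bound.

**Lemma 3.3.** If $-Q\le c^p(\delta)-c^q(\delta)\le Q+C$ for all $\delta\in[0,1)$, then a one-way $(Q+1,C)$-protocol converts $\psi$ into $\phi$ exactly and cleanly.

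*Proof.* In the interval coupling, every column that meets row $i$ has length at least $2^{-Q}p_i$. All but two of these columns lie strictly inside the row, so there are at most $2^Q+1$ of them. Likewise each column meets at most $2^{Q+C}+1$ rows. Apply Lemma 3.2. ∎

Under the weaker hypothesis (2), a single row of this coupling can meet arbitrarily many columns. The next proposition spreads that load over many rows. It is the core of the paper.

**Proposition 3.4.** Let $a=2^\alpha$ and $b=2^\beta$ with integers $\alpha,\beta\ge0$. If

$$L_p(k)\le L_q(bk)\quad\text{and}\quad L_q(k)\le L_p(ak)\qquad\text{for all }k,$$

then $p$ and $q$ have a $(512b,512a)$-sparse coupling.

The hypotheses are necessary for a $(b,a)$-sparse coupling, because the $k$ largest rows of such a coupling touch at most $bk$ columns, and symmetrically.

*Proof.* **Step 1: pools.** For $r\ge0$, let $J_r=\{2^r,\dots,2^{r+1}-1\}$, and let $x_r=p_{2^{r+1}-1}$ be the smallest atom in $J_r$. Cut each atom $p_i$ with $i\in J_r$ into two pieces: a *base* of mass $x_r$ and an *excess* of mass $p_i-x_r$. The atom $p_1$ has no excess.

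*Pool $r$* consists of the $2^r$ bases from $J_r$ and the $2^{r+1}$ excesses from $J_{r+1}$. Each of these pieces has mass at most $x_r$. The mass $M_r$ of the pool therefore satisfies

$$2^rx_r\le M_r\le3\cdot2^rx_r,\tag{5}$$

$$L_p(2^{r+1}-1)\le M_0+\dots+M_r\le L_p(2^{r+2}-1).\tag{6}$$

Define $y_s$ and pools of mass $M'_s$ from $q$ in the same way. Pools of mass zero are ignored.

**Step 2: packets.** Let $(m_{rs})$ be the interval coupling of $(M_r)$ and $(M'_s)$. By (6) and the hypothesis,

$$M_0+\dots+M_r\le L_q\big(b(2^{r+2}-1)\big)\le L_q(2^{r+\beta+2}-1)\le M'_0+\dots+M'_{r+\beta+1}.$$

Hence $m_{rs}>0$ implies $s\le r+\beta+1$. Symmetrically, it implies $r\le s+\alpha+1$.

Cut each positive $m_{rs}$ into $\lceil m_{rs}/\min(x_r,y_s)\rceil$ equal *packets*. These belong to pool $r$ of $p$ and to pool $s$ of $q$, and each has mass at most $\min(x_r,y_s)$. By (5) and its analogue for $q$, the number of packets in pool $r$ of $p$ is at most

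$$\sum_{s:\,m_{rs}>0}\Big(1+\frac{m_{rs}}{x_r}+\frac{m_{rs}}{y_s}\Big)\le(r+\beta+2)+3\cdot2^r+3(2^{r+\beta+2}-1)\le16b\,2^r .\tag{7}$$

**Step 3: ordering the packets.** We lay the packets of pool $r$ along an interval of length $M_r$ so that every subinterval of length at most $x_r$ meets at most $64b$ packets. For $r=0$, any order works by (7).

For $r\ge1$, sort the packets by decreasing mass and deal them cyclically into $2^{r-1}$ piles. By (7), each pile has at most $32b$ packets. By telescoping, the masses of two piles differ by at most the largest packet, hence by at most $x_r$. Their average is at least $2x_r$ by (5). So every pile has mass at least $x_r$.

Lay the piles one after another. An interval of length at most $x_r$ meets at most two piles, hence at most $64b$ packets.

**Step 4: coupling pieces with packets.** Along the same interval, lay the pieces of pool $r$ in the repeating order base, excess, excess. By Step 3, each piece meets at most $64b$ packets. A packet that met five pieces would contain a base strictly inside it, and so would have mass greater than $x_r$. Hence each packet meets at most four pieces.

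Every atom of $p$ consists of at most two pieces. We have thus coupled $p$ with the packets so that each atom meets at most $128b$ packets and each packet meets at most four atoms. The same construction couples $q$ with the packets, with bounds $128a$ and four.

Join these two couplings by making the two atoms conditionally independent given the packet. The result is a coupling of $p$ and $q$ with at most $4\cdot128b$ nonzero entries in each row and $4\cdot128a$ in each column. ∎

*Proof of the second inequality in Theorem 1.* Let $t$ attain $f(p,q;Q,C)$. By Lemma 3.1 and Proposition 3.4, $p$ and $t$ have a $(2^{Q+9},2^{Q+9+C})$-sparse coupling. By Lemma 3.2, a one-way $(Q+9,C)$-protocol prepares $\sum_i\sqrt{t_i}\,|i\rangle|i\rangle$ in any prescribed local bases. Choose bases that extend the Schmidt bases of $\phi\otimes0\otimes0$. The overlap is then $B(q,t)$. ∎

### B. Necessary Condition

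Let $\lambda_i(\xi)$ be the sorted squared Schmidt coefficients of a possibly unnormalized vector $\xi$. We use von Neumann's trace inequality and the Eckart–Young theorem [18]:

$$|\langle\xi|\zeta\rangle|\le\sum_i\sqrt{\lambda_i(\xi)\lambda_i(\zeta)},\tag{8}$$

$$\|\xi-\zeta\|^2\ge\sum_{i>k}\lambda_i(\xi)\quad\text{if }\zeta\text{ has Schmidt rank at most }k.\tag{9}$$

**Lemma 3.5.** Let $(K_m)$ be a finite family satisfying (1), and let $\lambda^m_i=\lambda_i(K_m\psi)$. For all integers $k,k_m\ge0$,

$$L_p(k)\le\sum_m\sum_{i\le2^Qk}\lambda_i^m,\qquad\sum_m\sum_{i\le k_m}\lambda_i^m\le L_p\Big(2^Q\sum_mk_m\Big).\tag{10}$$

*Proof.* Let $\psi'$ consist of the first $k$ Schmidt terms of $\psi$. Then $K_m\psi'$ has Schmidt rank at most $2^Qk$. By (9) and (1),

$$\sum_m\sum_{i>2^Qk}\lambda^m_i\le\sum_m\|K_m(\psi-\psi')\|^2=1-L_p(k).$$

This is the first inequality.

For the second, let $\zeta_m$ consist of the first $k_m$ Schmidt terms of $K_m\psi$. Put $S=\sum_m\|\zeta_m\|^2$ and $\zeta=\sum_mK_m^\dagger\zeta_m$. Then $\langle\zeta|\psi\rangle=S$, and $\zeta$ has Schmidt rank at most $2^Q\sum_mk_m$. Also $\|\zeta\|^2\le S$, since $(\zeta_m)\mapsto\zeta$ is the adjoint of an isometry. By (8) and the Cauchy–Schwarz inequality, $S^2\le S\,L_p(2^Q\sum_mk_m)$. ∎

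*Proof of the first inequality in Theorem 1.* Given a protocol, put $t_i=\sum_m\lambda^m_i$. This is a sorted probability vector. Taking every $k_m=k$ in (10) gives (4), so $t$ lies in the window. By (8) and Minkowski's inequality,

$$F_{\rm cl}\le\Big(\sum_m\Big(\sum_i\sqrt{q_i\lambda^m_i}\Big)^2\Big)^{1/2}\le\sum_i\sqrt{q_it_i}\le f(p,q;Q,C).\qquad∎$$

### C. Comparison with the Earlier Bounds

Lemma 3.3 replaces the upper bound $4\lceil d_\infty\rceil+8$ of [11] by $\lceil d_\infty\rceil+1$. By Example 1, Theorem 1 can improve on both by an unbounded amount.

For the lower bound, let $\Gamma_p$ be the distribution function of the spectrum of $p$. For all real $x$ and $\kappa$,

$$\Gamma_p(x)\le L_p(2^x)\le\Gamma_p(x+\kappa)+2^{-\kappa}.\tag{11}$$

The first inequality holds because $ip_i\le1$. The second holds because at most $2^x$ atoms, each smaller than $2^{-x-\kappa}$, have total mass at most $2^{-\kappa}$.

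The converse in [11] starts from a separation $\Gamma_p(x)\ge\Gamma_q(x+d)+\epsilon$, or the same with $p$ and $q$ exchanged. In either case, (4) and (11) show that every $t$ in the $(Q,0)$-window has total variation distance at least $\epsilon-2^{Q-d}$ from $q$. Hence

$$F_{\rm cl}(Q,0)^2\le1-\big((\epsilon-2^{Q-d})^+\big)^2 .$$

The threshold is therefore $Q\approx d$, where the earlier bounds placed it between $d/3$ and $4d$.

## IV. Conversion with Discarding

### A. Arbitrary States

*Proof of Theorem 2.* For the first inequality, apply Theorem 1 to the target $\phi\otimes\gamma$, where $\gamma$ has Schmidt vector $r$, and then discard $\gamma$.

For the converse, take a protocol with fidelity $F>0$ and put $\gamma_m=(\langle\phi|\otimes I)K_m\psi/F$. Then

$$\sum_m\|\gamma_m\|^2=1,\qquad F=\sum_m\langle\phi\otimes\gamma_m|K_m\psi\rangle.\tag{12}$$

If $C=0$, there is only one term. Then (8) and Lemma 3.5 give $F\le f^*(Q,0)$.

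In general the residual state depends on the transcript, and we must replace it by a single state. First replace $K_m$ by $n_m=\max\{1,\lceil2^C\|\gamma_m\|^2\rceil\}$ copies of $K_m/\sqrt{n_m}$, and replace $\gamma_m$ in the same way. This preserves (1) and (12). There are now at most $2^{C+1}$ indices, and $\|\gamma_m\|^2\le2^{-C}$ for each of them.

Let $t'$ be the sorted list of all the numbers $\lambda_i(K_m\psi)$, and let $r'$ be the sorted list of all the numbers $\lambda_i(\gamma_m)$. Applying (8) to the direct sums over $m$ gives $F\le B(q\otimes r',t')$. Lemma 3.5 gives

$$L_p(k)\le L_{t'}(2^{Q+C+1}k),\qquad L_{t'}(k)\le L_p(2^Qk).\tag{13}$$

Let $N=2^{(C-\kappa)^+}$. For a sorted vector $s$, let $s^\flat$ be obtained by adding consecutive runs of $N$ entries, so that $L_{s^\flat}(k)=L_s(Nk)$. Put $t=(t')^\flat$ and $r=(r')^\flat$. Since $N\le2^C\le2^\kappa N$, (13) places $t$ in the $(Q+\kappa+1,C)$-window of $p$.

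If $N=1$, then $r=r'$. Otherwise, telescoping over the runs gives

$$\|r'-r\otimes u_N\|_1\le Nr'_1\le2^{-\kappa}.$$

Sorting and adding runs are both $\ell_1$-contractions, and $(q\otimes r\otimes u_N)^\flat=q\otimes r$. Hence $\|(q\otimes r')^\flat-q\otimes r\|_1\le2^{-\kappa}$.

Adding runs cannot decrease $B$, and $|B(s,t)-B(s',t)|\le\|s-s'\|_1^{1/2}$. Therefore

$$F\le B\big((q\otimes r')^\flat,t\big)\le B(q\otimes r,t)+2^{-\kappa/2}.\qquad∎$$

### B. Many Copies

We now prove Theorem 3. Let $s_n$ be the Schmidt vector of the source, including its $E_n$ ebits, and let $a_n=nH(p)+E_n$. To *normalize* a quantity is to subtract $a_n$ and divide by $\sqrt n$. By the central limit theorem, the normalized spectrum of $s_n$ converges to $X$.

We use one observation throughout. By (11) with $\kappa=n^{1/4}$, for any sequence of sorted vectors, the normalized spectrum and the normalized logarithm of the index have the same weak limits on $[-\infty,\infty]$.

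*Sufficiency.* Fix admissible $G$ and $Z$. The law of $Y+G$ is continuous in total variation under weak convergence of $G$. So we may assume that $G$ takes finitely many values, all greater than $-e$.

We next create a margin. Move $Z$ up by $3\theta$ when $X-Z\ge v/2$, and down by $3\theta$ otherwise. For small $\theta>0$, the new pair satisfies

$$-u+3\theta\le X-Z\le u+v-3\theta.\tag{14}$$

This operation translates two parts of the law of $Z$. Only their absolutely continuous components contribute to $B(Y+G,Z)$, and translation is continuous in $L^1$. The value of $B$ therefore changes arbitrarily little as $\theta\to0$, and we may assume (14).

Let $r_n$ be the direct sum, over the values $g$ of $G$, of uniform vectors on $\lceil2^{(g+e_n)\sqrt n}\rceil$ points, weighted by $\Pr\{G=g\}$. The normalized spectrum of $q_n:=q^{\otimes m_n}\otimes r_n$ converges to $Y+G$.

Divide the line into bins of length $\theta$, with $0$ not an endpoint. Fix $\eta\in(0,1)$. Condition on $X$ lying in a finite union of bins of probability at least $1-\eta$, and let $\pi$ be the resulting joint law of the bins of $X$ and $Z$. It has finite support.

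Assign each entry of $s_n$ to the bin containing its normalized value of $\log(1/s_{n,i})$. Rescale the entries in each bin by a common factor so that the bin masses equal the first marginal of $\pi$. Call the result $s'_n$. Obtain $q'_n$ from $q_n$ in the same way, using the second marginal.

The nonzero factors converge to positive finite limits, so they change the logarithms of the entries by $O(1)$. By (14), $\pi$ couples the spectra of $s'_n$ and $q'_n$ so that their difference lies between $(-u+\theta)\sqrt n-O(1)$ and $(u+v-\theta)\sqrt n+O(1)$. The same bounds hold for $c^{s'_n}-c^{q'_n}$.

For large $n$ with $Q_n\ge1$, Lemma 3.3 now converts $s'_n$ into $q'_n$ exactly, within the budget $(Q_n,C_n)$.

If $Q_n=0$ for infinitely many $n$, then $v>0$, and for those $n$ we teleport the one qubit that the lemma needs. To obtain the ebit, add consecutive pairs of entries of $s_n$ to form $s_n^\flat$. The largest entry of $s_n$ tends to zero, so $\|s_n-s_n^\flat\otimes u_2\|_1\to0$. The vector $s_n^\flat$ has the same limiting spectrum as $s_n$. We run the construction on $s_n^\flat$ and reserve two bits for teleportation.

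It remains to compare the rescaled states with the true ones, in their original Schmidt bases. The source states are within trace distance $\sqrt\eta+o(1)$. The overlap of the target states is at least $B(Y+G,Z)-\sqrt{2\eta}-o(1)$, because binning cannot decrease $B$ and the conditioning changes the law of $Z$ by at most $2\eta$ in $\ell_1$. Run the protocol on the true source and discard the register that holds $r_n$. Letting $\eta\to0$ gives $\liminf F_n\ge B(Y+G,Z)$.

*Necessity.* Apply Theorem 2 with $\kappa=\lceil n^{1/4}\rceil$. It gives vectors $r_n$, and vectors $t_n$ in the $(Q_n+\kappa+1,C_n)$-window of $s_n$, such that

$$F_n\le B(q^{\otimes m_n}\otimes r_n,\ t_n)+o(1).$$

Pass to a subsequence along which $F_n$ tends to its limit superior and the following two weak limits exist on $[-\infty,\infty]$:

- The spectrum of $r_n$, divided by $\sqrt n$ and shifted by $-e_n$, tends to some $G\ge-e$.
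- The normalized logarithm of the index under $t_n$ tends to some $Z$.

Spectra add under tensor products, so the normalized logarithm of the index under $q^{\otimes m_n}\otimes r_n$ tends to $Y+G$.

In the limit, (4) says that $Z$ is stochastically at most $X+u$, and that $X$ is stochastically at most $Z+u+v$. Hence $Z$ is finite, and the quantile coupling shows that it is admissible.

On a compact metric space, $B(\mu,\nu)$ is the infimum of $\frac12(\int k\,d\mu+\int k^{-1}d\nu)$ over positive continuous functions $k$. It is therefore upper semicontinuous under weak convergence, and $\limsup F_n\le B(Y+G,Z)$.

Finally, since $Z$ is finite, moving any mass of $G$ at $\pm\infty$ to a finite admissible value cannot decrease $B$. So $\limsup F_n\le\mathcal F$. ∎

## V. Conclusion

The communication needed for clean conversion of bipartite pure states is determined, to within nine qubits, by the range of the difference between two smoothed quantile functions. A quantile can be raised by at most the number of qubits sent, and lowered by at most the number of qubits and bits together. The same description gives the exact second-order cost for many copies.

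Three points remain open. We have not optimized the constant nine, although Example 2 shows that it cannot be zero. When entanglement may be discarded, the one-shot formula contains a supremum over the residual state, for which we give no efficient algorithm. When discarding is combined with classical messages, our converse loses $\kappa+1$ qubits and $2^{-\kappa/2}$ in fidelity, and we do not know whether this can be reduced to a constant number of qubits with no loss of fidelity.
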